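\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,cmll,txfonts}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\DV}{\mathrm{D}.V}

\title{Linear Logic Displayed with Filters and Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Greco and Palmigiano's theorem that their proper display calculi for intuitionistic, bi-intuitionistic and classical linear logics with exponentials are sound, complete and conservative, and have cut elimination and the subformula property. We interpret precedent structures as filters and succedent structures as ideals of the original algebra, and let a sequent hold when its two sides intersect. Every structural connective then has a meaning, whether or not the corresponding residual exists, and conservativity is immediate from soundness. Canonical extensions and correspondence theory are not needed, and all variants are treated at once.

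{\em Math.\ Subj.\ Class.} 03F52, 03F05, 03G10.
\end{abstract}

\tableofcontents

\section{Introduction}

Linear logic \cite{Girard} allows weakening and contraction only for formulas governed by the exponentials $\oc$ and $\wn$. In a sequent calculus this discipline imposes side conditions on contexts, which complicate cut elimination. Greco and Palmigiano \cite{GP} removed the side conditions by splitting each exponential into two adjoint connectives and giving unlimited resources types of their own. They obtained display calculi for a range of linear logics with distributive additives. Their main theorem says that these calculi are \emph{proper} (their parameters range over arbitrary structures), sound, complete and conservative, and have cut elimination and the subformula property.

Most of the work goes into conservativity. Derivations pass through structural connectives, such as the residual of $\oplus$, which correspond to no operation of a linear algebra. In \cite{GP} the missing operations are supplied by enlarging the algebra. It is presented as a heterogeneous algebra with up to three sorts, its axioms are rewritten as analytic inductive inequalities, and a general canonicity theorem transfers them to the canonical extension. The algorithm ALBA then matches the axioms with the rules.

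In the present paper, the algebra is left as it is. There may be no least $c$ such that $b\leq a\parr c$, but the elements $c$ with this property always form a filter, and this filter can serve as the missing residual. Accordingly, we let precedent structures denote filters and succedent structures ideals, and say that a sequent holds if its two sides intersect. Sequents related by display rules then assert the solvability of one and the same inequality, so the display rules are sound by definition. Formulas denote principal filters and ideals, and $\up a$ meets $\down b$ exactly when $a\leq b$. This gives conservativity.

The resulting proof of the whole theorem (Theorem~\ref{thm:main}) relies on no external result and makes no use of the axiom of choice. A few definitions printed in \cite{GP} must be repaired for the theorem to hold; the repairs are listed in Remark~\ref{rem:repairs}.

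\paragraph{Structure of the paper.} Section~\ref{sec:precursors} reviews the earlier work on which we draw. Sections~\ref{sec:algebras} and~\ref{sec:calculi} define the algebras and the calculi, and Section~\ref{sec:properties} states and proves the theorem. Section~\ref{sec:conclusions} concludes. Appendix~\ref{app:perfect}, on which the proof does not depend, recovers completeness with respect to perfect algebras.

\section{Precursors of the filter-ideal interpretation}\label{sec:precursors}

Display calculi were introduced by Belnap \cite{Belnap82}, who also applied them to linear logic \cite{Belnap90}; properness is due to Wansing \cite{Wansing}. The calculi of \cite{GP} combine this format with the adjoint decomposition of the exponentials studied by Benton \cite{Benton}. Their cut elimination is obtained in \cite{GP} from the multi-type metatheorem of \cite{FGKPS}. Our cut elimination proof is Belnap's argument, written out for the two shapes of operational rule that occur here. Our completeness proof is a Lindenbaum--Tarski argument which condenses derivations from \cite{GP}. The new part is the proof of soundness and conservativity.

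The standard route to conservativity for display calculi goes through canonical extensions \cite{GMPTZ,GJLPT}. A syntactic alternative was developed by Clouston, Dawson, Gor\'e and Tiu \cite{CDGT} for multiplicative full intuitionistic linear logic. Since their display rules pass through structures with no meaning in that logic, they translate derivations into a shallow and then a deep nested sequent calculus.

The ingredients of our interpretation are familiar. Filters and ideals correspond to the closed and open elements of a canonical extension, and intersection corresponds to its compactness property \cite{GH}. Operations with closed or open values are studied by De Rudder and Palmigiano \cite{DRP}. Grouping connectives into residuated families is the idea of Dunn's gaggle theory \cite{Dunn}. An element common to the two sides of a sequent resembles the interpolants of \cite{BG,DGPT}, with no restriction on its vocabulary. Our observation is that structures never take us beyond filters and ideals, so the rest of the completion need not be constructed.

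\section{Semantic environment for linear logic}\label{sec:algebras}

In the present section, we define the algebras of all the logics under consideration, and relate them to the heterogeneous algebras of \cite{GP}.

\subsection{Linear algebras and their kernels}

\begin{definition}\label{def:algebra}
A \emph{variant} $V$ is a set of conditions from the following list.
\begin{center}
\begin{tabular}{ll}
Imp & there is an operation $\multimap$ with $a\otimes b\leq c$ iff $b\leq a\multimap c$;\\
Imp$'$ & there is an operation $\multimapdot$ with $c\leq a\parr b$ iff $a\multimapdot c\leq b$;\\
S & an interior operator $\oc$ is given, with $\oc a\otimes\oc b=\oc(a\with b)$ and $\oc\top=1$;\\
S$'$ & a closure operator $\wn$ is given, with $\wn a\parr\wn b=\wn(a\oplus b)$ and $\wn 0=\bot$;\\
P & $\oc a\otimes\wn b\leq\wn(a\otimes b)$;\\
P$'$ & $\oc(a\parr b)\leq\wn a\parr\oc b$;\\
G & $(a\parr b)\otimes c\leq a\parr(b\otimes c)$;\\
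C & for every $a$ there is $a'$ with $1\leq a\parr a'$ and $a\otimes a'\leq\bot$;\\
W & $\bot\leq a\leq 1$;\\
R & $a\parr a\leq a\leq a\otimes a$.
\end{tabular}
\end{center}
Each of P and P$'$ presupposes S and S$'$, while C presupposes G and at least one of Imp and Imp$'$.

A \emph{$V$-algebra} is a bounded distributive lattice $(L,\with,\oplus,\top,0)$ with commutative monoid structures $(\otimes,1)$ and $(\parr,\bot)$, such that $\otimes$ preserves finite joins and $\parr$ preserves finite meets in each coordinate (empty ones included), and the conditions in $V$ hold.
\end{definition}

The intuitionistic logics have Imp, the co-intuitionistic ones Imp$'$, and the bi-intuitionistic ones both. The classical, affine and relevant logics add C, W and R respectively, and the paired ones add P, P$'$ or both. Girard's logic with distributive additives has all the conditions except W and R.

The \emph{mirror image} of a statement is obtained by reversing the order and exchanging $\otimes,1,\with,\top,\multimap,\oc$ with $\parr,\bot,\oplus,0,\multimapdot,\wn$. This exchanges each primed condition with its unprimed version and fixes the others. So whatever is proved for all variants also holds in mirror image.

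The \emph{kernels} $K_\oc$ and $K_\wn$ are the posets of fixed points of $\oc$ and $\wn$. We use $\alpha,\beta$ for elements of $K_\oc$ and $\xi,\chi$ for elements of $K_\wn$.

\begin{lemma}\label{lem:algebra}
The following statements and their mirror images hold.
\begin{enumerate}
\item Under \textup{S}, $K_\oc$ is a distributive lattice with meet $\otimes$, top $1$, join $\oplus$ and bottom $0$.
\item Under \textup{P}, $\alpha\otimes b\leq\xi$ implies $\alpha\otimes\wn b\leq\xi$.
\item Under \textup{C}, $a'\otimes b\leq c$ iff $b\leq a\parr c$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. The fixed points of an interior operator are closed under finite joins. The greatest fixed point is $\oc\top=1$, and the greatest one below $\alpha$ and $\beta$ is $\oc(\alpha\with\beta)=\alpha\otimes\beta$. Finally, $\otimes$ distributes over $\oplus$.

2. We have $\alpha\otimes\wn b=\oc\alpha\otimes\wn b\leq\wn(\alpha\otimes b)\leq\wn\xi=\xi$.

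3. By G, we have $b\leq(a\parr a')\otimes b\leq a\parr(a'\otimes b)$ and $(c\parr a)\otimes a'\leq c\parr(a\otimes a')\leq c$. These give the two directions.
\end{proof}

By item 3 and its mirror image, C gives $a'=a\multimapdot 1=a\multimap\bot$, $a''=a$ and $a\parr b=a'\multimap b$, which is the usual description of classical linear algebras. In particular, C can be written as two inequalities in the language of $V$.

We write $A\vdash_V B$ if $A\leq B$ is derivable in the Hilbert-style system whose axioms and rules are the conditions defining $V$-algebras. The formulas modulo interderivability form a $V$-algebra, so $A\vdash_V B$ iff $A\leq B$ is valid in all $V$-algebras.

\subsection{Heterogeneous algebras}\label{ssec:heterogeneous}

The semantics of \cite[Section 3.3]{GP} lists the kernels separately. There, a Heyting algebra is embedded into $L$ by a map $e$ which has a right adjoint $\iota$ and sends finite meets to $\otimes$-products. Since $\iota$ preserves meets, $\oc:=e\iota$ satisfies S, and $e$ identifies the Heyting algebra with $K_\oc$. A distributive lattice is identified with $K_\wn$ in the mirror fashion.

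In the paired case, $\alpha\multimap\xi$ is required to lie in $K_\wn$. This follows from P by Lemma~\ref{lem:algebra}.2, and it implies P because $b\leq\oc a\multimap\wn(a\otimes b)$. By residuation, P is also equivalent to the axiom $\oc(a\multimap b)\leq\wn a\multimap\wn b$ used in \cite{GP}. The same holds for P$'$ in mirror image.

Thus heterogeneous algebras are $V$-algebras presented together with their kernels. The perfect ones correspond to the \emph{perfect} $V$-algebras: those in which $L$ and its kernels are isomorphic to lattices of up-sets of posets, $\otimes$ preserves all joins, and $\parr$ preserves all meets.

\section{Proper display calculi for linear logics}\label{sec:calculi}

In the present section, we recall the calculi of \cite[Section 5]{GP}, in a notation which covers similar rules at once. We write $\DV$ for the calculus of the variant $V$.

\subsection{Language}

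There are three types, $\mathsf L$, $\mathsf K_\oc$ and $\mathsf K_\wn$, whose formulas are respectively
\begin{gather*}
A::=p\mid 1\mid\bot\mid\top\mid 0\mid A\otimes A\mid A\parr A\mid A\with A\mid A\oplus A\mid A\multimap A\mid A\multimapdot A\mid\Diamond\alpha\mid\Box\xi,\\
\alpha::=\blacksquare A,\qquad\qquad \xi::=\blacklozenge A.
\end{gather*}
Types and connectives belonging to conditions outside $V$ are omitted. Putting $\oc A:=\Diamond\blacksquare A$ and $\wn A:=\Box\blacklozenge A$, we identify the formulas of linear logic with those of type $\mathsf L$. We use $\varphi$ for formulas of any type.

The structural connectives within a single type come in four \emph{families}. Each family has a product $\odot$, a unit $U$ and a residual $\succ$, and is associated with two monoids $(\sqcap,\mathsf t)$ and $(\sqcup,\mathsf f)$:
\[
\begin{array}{l|c|ccc|cc}
\text{family}&\text{type}&\odot&U&\succ&(\sqcap,\mathsf t)&(\sqcup,\mathsf f)\\\hline
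\text{multiplicative}&\mathsf L&,&\Phi&\gg&(\otimes,1)&(\parr,\bot)\\
\text{additive}&\mathsf L&\cdot&\mathrm I&\gtrdot&(\with,\top)&(\oplus,0)\\
\oc\text{-kernel}&\mathsf K_\oc&;&\copyright&>&(\otimes,1)&(\oplus,0)\\
\wn\text{-kernel}&\mathsf K_\wn&;&\copyright&>&(\with,\top)&(\parr,\bot)
\end{array}
\]
In the last three families, $\sqcap$ and $\sqcup$ are the meet and join of the distributive lattices $L$, $K_\oc$ and $K_\wn$ respectively.

All the structural connectives appear in Table~\ref{tab:rows}. The variables $X,Y$ have type $\mathsf L$, the variables $\Gamma,\Delta$ type $\mathsf K_\oc$, and $\Pi,\Sigma$ type $\mathsf K_\wn$. Lower-case variables have the type of the family in question. In the inequalities, $a,b,c$ correspond to $x,y,z$, the letter $a$ also to $X$, and $\alpha,\beta,\xi,\chi$ to $\Gamma,\Delta,\Pi,\Sigma$.

\begin{table}[ht]
\[
\begin{array}{l|lll|l|l}
\text{row}&\text{sequents}&&&\text{inequality}&\text{present}\\\hline
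1&U\vdash x&&&\mathsf t\leq a&\text{in each family}\\
1'&x\vdash U&&&a\leq\mathsf f&\text{in each family}\\
2&x\odot y\vdash z&y\vdash x\succ z&&a\sqcap b\leq c&\text{in each family}\\
2'&z\vdash x\odot y&x\succ z\vdash y&&c\leq a\sqcup b&\text{in each family}\\
3&{\circ}\Gamma\vdash X&\Gamma\vdash{\bullet}X&&\alpha\leq a&\text{under S}\\
3'&X\vdash{\circ}\Pi&{\bullet}X\vdash\Pi&&a\leq\xi&\text{under S}'\\
4&\Gamma\mathbin{\blacktriangle}\Pi\vdash\Sigma&\Pi\vdash\Gamma\vartriangleright\Sigma&\Gamma\vdash\Sigma\vartriangleleft\Pi&\alpha\otimes\xi\leq\chi&\text{under P}\\
4'&\Delta\vdash\Pi\mathbin{\triangledown}\Gamma&\Pi\blacktriangleright\Delta\vdash\Gamma&\Delta\blacktriangleleft\Gamma\vdash\Pi&\beta\leq\xi\parr\alpha&\text{under P}'
\end{array}
\]
\caption{The structural connectives and their inequalities.}\label{tab:rows}
\end{table}

A variable of a row is in \emph{precedent} or \emph{succedent position} according as its counterpart is on the left or the right of the inequality. Each sequent of the table has the form $H(x_1,\dots,x_n)\vdash x_0$ or $x_0\vdash H(x_1,\dots,x_n)$, and serves as a formation rule: applied to structures of the indicated types and positions, $H$ yields a structure of the type of $x_0$, precedent in the first case and succedent in the second. Symbols occurring in different entries count as different connectives. Formulas are structures in either position.

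A \emph{sequent} $x\vdash y$ consists of a precedent structure $x$ and a succedent structure $y$ of the same type. We write $x\bowtie y$ for $x\vdash y$ if $x$ is precedent, and for $y\vdash x$ if $x$ is succedent. Mirroring extends to the syntax: it reverses sequents, and exchanges the two kernel types, $\Diamond,\blacklozenge$ with $\Box,\blacksquare$, and each row with its primed version.

\subsection{Rules}

We write $\Rightarrow$ for a rule and $\Leftrightarrow$ for a rule together with its converse.

\paragraph{Identity, cut and display rules.} The identity axioms are $p\vdash p$. Cut infers $x\vdash y$ from $x\vdash\varphi$ and $\varphi\vdash y$. The display rules make the sequents in each row of Table~\ref{tab:rows} interderivable.

\paragraph{Structural rules.} These are the following rules and their mirror images. The mirror images of the last three rules are present under the primed conditions.
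\[
\begin{array}{lll}
\text{unit}&U\odot x\vdash z\ \Leftrightarrow\ x\vdash z&\text{all families}\\
\text{exchange}&x\odot y\vdash z\ \Rightarrow\ y\odot x\vdash z&\text{all families}\\
\text{associativity}&x\odot(y\odot w)\vdash z\ \Leftrightarrow\ (x\odot y)\odot w\vdash z&\text{all families}\\
\text{weakening}&x\vdash z\ \Rightarrow\ x\odot y\vdash z&\text{non-mult.; mult.\ under W}\\
\text{contraction}&x\odot x\vdash z\ \Rightarrow\ x\vdash z&\text{non-mult.; mult.\ under R}\\
\text{Gri}&(x\succ y)\odot z\vdash w\ \Rightarrow\ x\succ(y\odot z)\vdash w&\text{additive; mult.\ under G}\\
\text{coGri}&\text{the converse of Gri}&\text{mult.\ under C}\\
\text{reg}&{\circ}\Gamma\,,{\circ}\Delta\vdash X\ \Leftrightarrow\ {\circ}(\Gamma\,;\Delta)\vdash X&\text{under S}\\
\text{nec}&\Phi\vdash X\ \Leftrightarrow\ {\circ}\copyright\vdash X&\text{under S}\\
\text{FS}&X\vdash{\circ}\Gamma\gg{\circ}\Pi\ \Leftrightarrow\ X\vdash{\circ}(\Gamma\vartriangleright\Pi)&\text{under P}
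\end{array}
\]
One may also keep just one of coGri and its mirror image; the proofs cover this choice.

\paragraph{Operational rules.} Each logical connective $\ell$ has a structural counterpart $H$:
\[
\begin{array}{l|ccccccc}
H&\Phi&,&\gg&\mathrm I&\cdot&\circ&\bullet\\\hline
\ell,\text{ for precedent }H&1&\otimes&\multimapdot&\top&\with&\Diamond&\blacklozenge\\
\ell,\text{ for succedent }H&\bot&\parr&\multimap&0&\oplus&\Box&\blacksquare
\end{array}
\]
For precedent $H$ the rules are
\[
\frac{H(\varphi_1,\dots,\varphi_n)\vdash y}{\ell(\varphi_1,\dots,\varphi_n)\vdash y}\ \text{translation}
\qquad\qquad
\frac{x_1\bowtie\varphi_1\quad\cdots\quad x_n\bowtie\varphi_n}{H(x_1,\dots,x_n)\vdash\ell(\varphi_1,\dots,\varphi_n)}\ \text{tonicity}
\]
and for succedent $H$ they are the mirror images of these.

\begin{remark}\label{rem:repairs}
Besides notation, our definitions differ from those printed in the 2016 version of \cite{GP} as follows.
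\begin{enumerate}
\item The multiplicative rule Gri belongs to the basic calculus there, but G is not required of the algebras. Conservativity then fails, since Gri derives G (see Section~\ref{ssec:completeness}) and G is not valid. Indeed, take the chain $0<1<\top$ with $\top\otimes\top=\top$, $\parr=\oplus$, $\bot=0$, $\oc a=a\with 1$ and $\wn a=a$. Then $(1\parr 0)\otimes\top=\top$, whereas $1\parr(0\otimes\top)=1$. One must add G or drop the rule, and we prove the theorem for both choices.
\item The classical axiom is printed there with $0$ in place of $\bot$, and the left rule for $1$ with $\mathrm I$ in place of $\Phi$.
\item We make explicit two conventions of \cite{GP}: the lattices are distributive, and structural connectives occur only in positions in which they have a reading.
\end{enumerate}
\end{remark}

Inspection of the rules shows the following.
\begin{itemize}
\item[(a)] Each structural variable of a rule occurs exactly once in its conclusion. All its occurrences have the same type and position, and it ranges over all structures of that type and position.
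\item[(b)] Outside structural variables, and apart from cut, formulas occur only in identity axioms and operational rules. In the conclusion such a formula is a whole side, and we say that the rule \emph{introduces} it. In the premises only its immediate subformulas occur.
\end{itemize}

\begin{lemma}[Display]\label{lem:display}
For every sequent $S[\ ]$ with one hole there is a structure $y$ such that $S[x]$ and $x\bowtie y$ are interderivable without cut, for all $x$ fitting the hole.
\end{lemma}
\begin{proof}
If the hole is not a whole side, it lies in an argument of the main connective of one side. The display rules of that connective's row, together with exchange in rows $2$ and $2'$, make this argument a whole side. Induct on the depth of the hole.
\end{proof}

Properties (a) and (b), the typing of sequents and Lemma~\ref{lem:display} are the requirements for a \emph{proper multi-type display calculus} \cite[Appendix A]{GP}, except for the reducibility of cuts between two introduced formulas. That reduction is carried out in the proof of Proposition~\ref{prop:cut}.

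\section{Properties}\label{sec:properties}

\begin{theorem}\label{thm:main}
For every variant $V$, the calculus $\DV$ is a proper multi-type display calculus with the following properties.
\begin{enumerate}
\item \textup{(Soundness)} Its rules are sound in every $V$-algebra, in the sense of Definition~\ref{def:semantics}. In every perfect $V$-algebra they are valid as quasi-inequalities.
\item \textup{(Completeness)} If $A\vdash_V B$, then $A\vdash B$ is derivable.
\item \textup{(Conservativity)} If $A\vdash B$ is derivable, then $A\vdash_V B$.
\item \textup{(Cut elimination and subformula property)} Every derivable sequent has a cut-free derivation, and only subformulas of its formulas occur in such a derivation.
\end{enumerate}
\end{theorem}

\subsection{Soundness}

Fix a $V$-algebra and a valuation of the atoms. The three types are interpreted in the lattices $L$, $K_\oc$ and $K_\wn$. Each formula $\varphi$ has a value $|\varphi|$ in the lattice of its type, where $\Diamond$ and $\Box$ are read as the inclusions, $\blacksquare$ as $\oc$, and $\blacklozenge$ as $\wn$. Filters and ideals are nonempty and may be improper.

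\begin{definition}\label{def:semantics}
Each structure $x$ denotes a subset $\sem x$ of the lattice of its type. A formula $\varphi$ denotes $\up|\varphi|$ in precedent position and $\down|\varphi|$ in succedent position. If $H(x_1,\dots,x_n)$ stands opposite $x_0$ in a row of Table~\ref{tab:rows} with inequality $R(a_0,\dots,a_n)$, then
\[
\sem{H(x_1,\dots,x_n)}:=\{a_0\mid R(a_0,a_1,\dots,a_n)\text{ for some }a_1\in\sem{x_1},\dots,a_n\in\sem{x_n}\}.
\]
A sequent $x\vdash y$ \emph{holds} if $\sem x\cap\sem y\neq\varnothing$. A rule is \emph{sound} if its conclusion holds whenever its premises do, where precedent variables may denote arbitrary filters and succedent variables arbitrary ideals.
\end{definition}

\begin{lemma}\label{lem:filters}
Precedent structures denote filters, and succedent structures denote ideals.
\end{lemma}
\begin{proof}
Fix all variables but one in an inequality of Table~\ref{tab:rows}. We claim that the solutions in the remaining variable form a filter if that variable is on the right, and an ideal if it is on the left. By mirroring, it suffices to consider the unprimed rows.

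On the right we get the principal filters generated by $\mathsf t$, $a\sqcap b$, $\alpha$ and $\wn(\alpha\otimes\xi)$. On the left, the solution sets are down-sets, and we must check closure under finite joins. In row $2$, the operation $\sqcap$ preserves finite joins. For $\alpha$ in rows $3$ and $4$, joins in $K_\oc$ are joins in $L$, and $\otimes$ preserves them. For $\xi$ in row $4$, finitely many solutions $\xi_i$ satisfy $\alpha\otimes\bigoplus_i\xi_i\leq\chi$. By Lemma~\ref{lem:algebra}.2, their join $\wn\bigoplus_i\xi_i$ in $K_\wn$ is again a solution. This proves the claim.

Now argue by induction on structures. The set $\sem{H(x_1,\dots,x_n)}$ is the union of the solution sets in $a_0$, as each $a_i$ ranges over $\sem{x_i}$. These sets grow when a left variable decreases or a right variable increases. Left variables range over filters and right variables over ideals, so the union is directed. A directed union of filters is a filter, and likewise for ideals.
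\end{proof}

Suppose that $H$ is precedent and that $R(a_0,\bar a)$ is equivalent to $h(\bar a)\leq a_0$ for some operation $h$. Since $R$ is easiest to satisfy at the generators of principal filters and ideals,
\begin{equation}\label{eq:principal}
\sem{H(x_1,\dots,x_n)}=\up h(a_1,\dots,a_n)\quad\text{whenever each $\sem{x_i}$ is generated by $a_i$.}
\end{equation}
The mirror statement holds for succedent $H$. In particular, if $H$ is the counterpart of a logical connective $\ell$, we can take $h=\ell$.

\begin{proposition}\label{prop:sound}
Every rule of $\DV$ is sound.
\end{proposition}
\begin{proof}
Identity is trivial. The premises of cut say that $|\varphi|\in\sem x$ and $|\varphi|\in\sem y$. Each sequent of a row holds iff the inequality of that row has a solution with every variable in its assigned set, so the display rules are sound. Translation is sound by \eqref{eq:principal}. The premises of tonicity say that $|\varphi_i|\in\sem{x_i}$ for each $i$, and then $|\ell(\bar\varphi)|\in\sem{H(\bar x)}$.

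In precedent position, $\sem U=\up\mathsf t$, and $\sem{x\odot y}$ is the upward closure of the elements $a\sqcap b$ with $a\in\sem x$ and $b\in\sem y$. So the monoid laws give unit, exchange and associativity. Where weakening is present, $a\sqcap b\leq a$, whence $\sem x\subseteq\sem{x\odot y}$. Where contraction is present, any $a_1,a_2\in\sem x$ have a lower bound $a\in\sem x$, and $a\leq a\sqcap a\leq a_1\sqcap a_2$. Hence $\sem{x\odot x}\subseteq\sem x$.

For the other rules we unfold Definition~\ref{def:semantics}. Each sequent below holds iff the condition beside it is met by some elements of the sets assigned to its variables (with $d\in\sem w$).
\[
\begin{array}{l|l}
(x\succ y)\odot z\vdash w& b\leq a\sqcup u\text{ and }u\sqcap c\leq d\text{ for some }u\\
x\succ(y\odot z)\vdash w& b\sqcap c\leq a\sqcup d\\\hline
{\circ}\Gamma\,,{\circ}\Delta\vdash X\quad\text{and}\quad{\circ}(\Gamma\,;\Delta)\vdash X&\alpha\otimes\beta\leq a\\\hline
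\Phi\vdash X\quad\text{and}\quad{\circ}\copyright\vdash X&1\leq a\\\hline
X\vdash{\circ}\Gamma\gg{\circ}\Pi&\alpha\otimes a\leq\xi\\
X\vdash{\circ}(\Gamma\vartriangleright\Pi)&a\leq\chi\text{ and }\alpha\otimes\chi\leq\xi\text{ for some }\chi\in K_\wn
\end{array}
\]
This settles reg and nec. The first condition implies the second because $(a\sqcup u)\sqcap c\leq a\sqcup(u\sqcap c)$, by distributivity or G. This gives Gri. Under C, the converse follows from Lemma~\ref{lem:algebra}.3 with $u=a'\otimes b$, which gives coGri. The last two conditions are equivalent by Lemma~\ref{lem:algebra}.2 with $\chi=\wn a$, which gives FS.
\end{proof}

In a perfect $V$-algebra all residuals exist, so every structural connective has an operation $h$ as in \eqref{eq:principal}. For example, those of row $4$ are $\wn(\alpha\otimes\xi)$, $\alpha\multimap\chi$ and $\oc(\xi\multimap\chi)$. These operations are the interpretations used in \cite{GP}. By \eqref{eq:principal}, Proposition~\ref{prop:sound} restricted to principal filters and ideals says that the rules are valid as quasi-inequalities. This proves item 1.

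\subsection{Completeness}\label{ssec:completeness}

Write $x\approx x'$ if, in a given position, $x$ and $x'$ can replace one another in every derivable sequent. By Lemma~\ref{lem:display}, it suffices to check this when they form a whole side.

Tonicity followed by translation shows that each connective preserves or reverses derivability in each argument. By induction, it also derives every $\varphi\vdash\varphi$. Moreover, in the position of $H$,
\begin{equation}\label{eq:replace}
\ell(\bar\varphi)\approx H(\bar\varphi).
\end{equation}
One direction is translation, and the other is a cut with $H(\bar\varphi)\bowtie\ell(\bar\varphi)$, which tonicity provides. We use \eqref{eq:replace}, exchange and the unit rules tacitly.

Let $A\leq B$ mean that $A\vdash B$ is derivable. By the above and cut, the formulas of type $\mathsf L$ modulo interderivability form an ordered algebra. We show that it is a $V$-algebra, omitting mirror images. Item 2 follows, since the valuation sending each atom to its class sends each formula to its class.

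\paragraph{Lattice and monoids.} Unit, exchange and associativity give the monoid laws. Weakening gives $X\vdash\top$, $A\with B\vdash A$ and $A\with B\vdash B$. Tonicity and contraction derive $X\vdash A\with B$ from $X\vdash A$ and $X\vdash B$. With the mirror statements, we obtain a bounded lattice.

For $\sqcap\in\{\otimes,\with\}$, we have $A\sqcap B\leq C$ iff $B\vdash A\succ C$ is derivable. By the mirror statements just mentioned, the formulas $B$ with this property include $0$ and are closed under $\oplus$. So $\otimes$ preserves finite joins and the lattice is distributive. Under Imp, the residuation law follows from $A\gg C\approx A\multimap C$.

\paragraph{Condition S.} The operation $\oc$ is monotone. From $\blacksquare A\vdash{\bullet}A$ we get $\oc A\leq A$. Passing through $\Gamma\vdash{\bullet}A$ and $\Gamma\vdash\blacksquare A$, we derive the rule
\begin{equation}\label{eq:promotion}
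{\circ}\Gamma\vdash A\ \Rightarrow\ {\circ}\Gamma\vdash\oc A.
\end{equation}
In precedent position, nec and reg give
\[
1\approx{\circ}\copyright,\qquad \oc A\approx{\circ}\blacksquare A,\qquad \oc A\otimes\oc B\approx{\circ}(\blacksquare A\,;\blacksquare B).
\]
So these three formulas may take the place of ${\circ}\Gamma$ in \eqref{eq:promotion}. In particular, $\oc A\leq\oc\oc A$ and $1\leq\oc\top$.

Display the argument of $\circ$ in ${\circ}\copyright\vdash 1$ and in ${\circ}(\blacksquare A\,;\blacksquare A)\vdash\oc A\otimes\oc A$. Kernel weakening and contraction then give $\oc A\leq 1$ and $\oc A\leq\oc A\otimes\oc A$. The first inequality yields $\oc\top=1$ and $\oc A\otimes\oc B\leq A\with B$, whence $\oc A\otimes\oc B\leq\oc(A\with B)$ by \eqref{eq:promotion}. The second, applied to $A\with B$, yields the converse by monotonicity.

\paragraph{Condition P.} Put $\Gamma=\blacksquare A$ and $\Pi=\blacklozenge(A\otimes B)$. Since $\oc A\otimes B\leq\wn(A\otimes B)$, the sequent $B\vdash{\circ}\Gamma\gg{\circ}\Pi$ is derivable. By FS, its right side is interchangeable with ${\circ}(\Gamma\vartriangleright\Pi)$. So the mirror image of \eqref{eq:promotion} gives $\wn B\vdash{\circ}\Gamma\gg{\circ}\Pi$, that is, $\oc A\otimes\wn B\leq\wn(A\otimes B)$.

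\paragraph{Condition G.} From $A\gg(A\parr B)\vdash B$ and $C\vdash C$, tonicity and Gri give $A\gg((A\parr B)\,,C)\vdash B\otimes C$. This displays to $(A\parr B)\,,C\vdash A\,,(B\otimes C)$.

\paragraph{Condition C.} From $\Phi\,,A\vdash A\,,\Phi$ we get $A\gg(\Phi\,,A)\vdash\Phi$. Then coGri gives $(A\gg\Phi)\,,A\vdash\Phi$, and hence
\[A\gg\Phi\vdash A\gg\Phi.\]
This sequent has the same form as its mirror image, so the mirror of coGri derives it too. Under Imp, its right side is interchangeable with $A':=A\multimap\bot$. This gives $1\leq A\parr A'$, and $A\otimes A'\leq\bot$ holds by residuation. Under Imp$'$, use the mirror argument.

\paragraph{Conditions W and R.} Apply weakening to $\Phi\vdash 1$ and contraction to $A\,,A\vdash A\otimes A$.

\subsection{Conservativity}

If $A\vdash B$ is derivable, then $\up|A|$ meets $\down|B|$ in every $V$-algebra, by Proposition~\ref{prop:sound}. Hence $A\leq B$ is valid, and $A\vdash_V B$. This proves item 3.

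\subsection{Cut elimination and subformula property}

In the present subsection, \emph{provable} means derivable without cut.

\begin{lemma}\label{lem:substitution}
Let $\varphi$ be a formula and $y$ a succedent structure of the same type. Suppose that $x\vdash y$ is provable whenever $x\vdash\varphi$ has a cut-free derivation whose last step introduces this occurrence of $\varphi$. Then provability is preserved by replacing with $y$ any set of occurrences of $\varphi$ as a succedent substructure.
\end{lemma}
\begin{proof}
We induct on cut-free derivations. By (b), each chosen occurrence either lies in the instance of a structural variable of the last rule, or is introduced by that rule. Make the replacements of the first kind in the instances of the variables. By (a), this gives another instance of the same rule, whose premises arise from the old ones by replacing succedent occurrences of $\varphi$ with $y$. They are provable by the induction hypothesis, so the new conclusion is provable by this rule. If an introduced occurrence was also chosen, the assumption of the lemma replaces it.
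\end{proof}

\begin{proposition}\label{prop:cut}
If $x\vdash\varphi$ and $\varphi\vdash y$ are provable, so is $x\vdash y$.
\end{proposition}
\begin{proof}
We induct on $\varphi$. An atom $p$ is introduced only by $p\vdash p$, and $p\vdash y$ is provable, so Lemma~\ref{lem:substitution} applies. Otherwise, by mirroring, we may assume that $\varphi=\ell(\bar\varphi)$ has a precedent counterpart $H$.

On the left, $\varphi$ is introduced only by translation, whose premise has $H(\bar\varphi)$ in its place. By the mirror image of Lemma~\ref{lem:substitution}, the sequent $H(\bar\varphi)\vdash y$ is therefore provable.

On the right, $\varphi$ is introduced only by tonicity, which infers $H(\bar x)\vdash\varphi$ from provable premises $x_i\bowtie\varphi_i$. Starting from $H(\bar\varphi)\vdash y$, take each $i$ in turn: display $\varphi_i$, replace it with $x_i$ by the induction hypothesis, and undo the display. This proves $H(\bar x)\vdash y$. So the assumption of Lemma~\ref{lem:substitution} holds, and the lemma turns $x\vdash\varphi$ into $x\vdash y$.
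\end{proof}

Removing topmost cuts one at a time gives cut elimination. The subformula property follows from (a) and (b). This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusions}\label{sec:conclusions}

\paragraph{Results.} We have proved the theorem of \cite{GP} for all variants at once, without leaving the original algebras. The general theory used there for soundness and conservativity is replaced by Lemma~\ref{lem:filters}, which says that the projections of a few inequalities are filters or ideals.

\paragraph{Primitive negations.} We have treated negation as a defined connective. Linear negation is made primitive in \cite[Section 5.3]{GP} by adding the row $X\vdash{\ast}Y$, $Y\vdash{\ast}X$, operational rules for $(\cdot)^\bot$ with counterpart $\ast$, and a two-way rule exchanging ${\ast}Y$ with $Y\gg\Phi$. These rules satisfy (a) and (b). Giving the new row the inequality $a\otimes b\leq\bot$, we have $\sem{{\ast}Y}=\sem{Y\gg\Phi}$ and $A^\bot\approx A\multimap\bot$. So the same proof applies to this presentation and its mirror image. We have not treated the further rules for negation sketched in that section.

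\begin{thebibliography}{99}
\bibitem{Belnap82} N.~Belnap. Display logic. \emph{J. Philos. Logic} 11:375--417, 1982.
\bibitem{Belnap90} N.~Belnap. Linear logic displayed. \emph{Notre Dame J. Formal Logic} 31:14--25, 1990.
\bibitem{Benton} P.~N. Benton. A mixed linear and non-linear logic: proofs, terms and models. In \emph{CSL 1994}, LNCS 933, 1995.
\bibitem{BG} J.~Brotherston and R.~Gor\'e. Craig interpolation in displayable logics. In \emph{TABLEAUX 2011}.
\bibitem{CDGT} R.~Clouston, J.~Dawson, R.~Gor\'e and A.~Tiu. Annotation-free sequent calculi for full intuitionistic linear logic. In \emph{CSL 2013}. Extended version: arXiv:1307.0289.
\bibitem{DGPT} A.~De Domenico, G.~Greco, A.~Palmigiano and A.~Tzimoulis. Modular constructive Lyndon interpolation for nondistributive logics. arXiv:2605.17161, 2026.
\bibitem{DRP} L.~De Rudder and A.~Palmigiano. Slanted canonicity of analytic inductive inequalities. arXiv:2003.12355, 2020.
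\bibitem{Dunn} J.~M. Dunn. Gaggle theory: an abstraction of Galois connections and residuation, with applications to negation, implication, and various logical operators. In \emph{JELIA 1990}, LNCS 478, 1991.
\bibitem{FGKPS} S.~Frittella, G.~Greco, A.~Kurz, A.~Palmigiano and V.~Sikimi\'c. Multi-type sequent calculi. In \emph{Trends in Logic XIII}, 2014. arXiv:1609.05343.
\bibitem{GJ} N.~Galatos and P.~Jipsen. Residuated frames with applications to decidability. \emph{Trans. Amer. Math. Soc.} 365:1219--1249, 2013.
\bibitem{GH} M.~Gehrke and J.~Harding. Bounded lattice expansions. \emph{J. Algebra} 238:345--371, 2001.
\bibitem{Girard} J.-Y. Girard. Linear logic. \emph{Theoret. Comput. Sci.} 50:1--102, 1987.
\bibitem{GJLPT} G.~Greco, P.~Jipsen, F.~Liang, A.~Palmigiano and A.~Tzimoulis. Algebraic proof theory for LE-logics. arXiv:1808.04642.
\bibitem{GMPTZ} G.~Greco, M.~Ma, A.~Palmigiano, A.~Tzimoulis and Z.~Zhao. Unified correspondence as a proof-theoretic tool. \emph{J. Logic Comput.} 28:1367--1442, 2018.
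\bibitem{GP} G.~Greco and A.~Palmigiano. Linear logic properly displayed. arXiv:1611.04181, 2016; journal version in \emph{ACM Trans. Comput. Log.} 24(2), 2023. Section numbers refer to the 2016 version.
\bibitem{Wansing} H.~Wansing. \emph{Displaying Modal Logic}. Kluwer, 1998.
\end{thebibliography}

\appendix
\section{Completeness with respect to perfect algebras}\label{app:perfect}

Completeness is also stated in \cite{GP} with respect to perfect algebras. This form follows from Theorem~\ref{thm:main} and the proposition below. Its proof uses the prime filter theorem: in a distributive lattice, a filter disjoint from an ideal extends to a prime filter disjoint from that ideal. The step concerning structural rules is the usual one for residuated frames \cite{GJ,GJLPT}.

\begin{proposition}
Every $V$-algebra embeds into a perfect $V$-algebra.
\end{proposition}
\begin{proof}
Let $D$, $D_\oc$ and $D_\wn$ be the lattices of up-sets of prime filters of $L$, $K_\oc$ and $K_\wn$. For a filter $F$ and an ideal $I$ of one of the latter, put
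\[\widehat F=\{P\mid F\subseteq P\},\qquad \widehat I=\{P\mid P\cap I\neq\varnothing\}.\]
By the prime filter theorem, $\widehat F\subseteq\widehat I$ iff $F$ meets $I$. The sets $\up a$ and $\down a$ have the same image $\hat a$, and $a\mapsto\hat a$ is an order-embedding.

The \emph{approximants} of an up-set $u$ are, in precedent position, the filters $F$ with $\widehat F\subseteq u$, and in succedent position, the ideals $I$ with $u\subseteq\widehat I$. The set $u$ is the union of these $\widehat F$ (use the prime filters in $u$) and the intersection of these $\widehat I$ (use the complements of the prime filters outside $u$). Note that every approximant of $\widehat F$ or $\widehat I$, in the corresponding position, contains $F$ or $I$.

\emph{Operations.} Let $H(\bar F)$ be the set given by Definition~\ref{def:semantics} for filters and ideals $F_1,\dots,F_n$. Define $h(\bar u)$ as the union (for precedent $H$) or intersection (for succedent $H$) of the sets $\widehat{H(\bar F)}$, with each $F_i$ ranging over the approximants of $u_i$. By the last observation,
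\begin{equation}\label{eq:extend}
h(\widehat{F_1},\dots,\widehat{F_n})=\widehat{H(\bar F)}.
\end{equation}
Read as an inclusion, a sequent of Table~\ref{tab:rows} is true at $u_0,\dots,u_n$ iff its inequality has a solution in $F_0\times\dots\times F_n$ for all approximants $F_i$ of $u_i$. This condition depends only on the row, and in rows $2$ and $2'$ it is symmetric in $x$ and $y$. So the display rules and exchange are valid, and each $h$ has a residual in each argument. Hence $h$ sends unions in precedent arguments, and intersections in succedent arguments, to unions if $H$ is precedent and to intersections otherwise.

\emph{Rules.} Suppose that the premise of a structural rule is true at $\bar u$. By monotonicity it is true at all approximants of $\bar u$, and by \eqref{eq:extend} and Proposition~\ref{prop:sound} so is the conclusion. Each variable occurs only once in the conclusion. So its left side at $\bar u$ is the union, and its right side the intersection, of their values at the approximants. Thus the conclusion is true at $\bar u$.

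Interpret each logical connective by the operation $h$ of its counterpart. Then the remaining rules are valid as well. By completeness, $D$ satisfies every inequality valid in $V$-algebras. Together with monotonicity, this makes $\with,\oplus,\top,0$ the lattice operations of $D$, and together with residuation it makes $D$ a $V$-algebra. In it, $\otimes$ preserves all joins and $\parr$ all meets. By \eqref{eq:principal} and \eqref{eq:extend}, $a\mapsto\hat a$ is a homomorphism.

\emph{Kernels.} It remains to show that $\Diamond\colon D_\oc\to D$ is an order-embedding. Since $\Diamond$ is left adjoint to $\blacksquare$, it then identifies $D_\oc$ with the kernel of $\oc=\Diamond\blacksquare$, and the case of $\wn$ is symmetric.

Let $\Diamond u\subseteq\Diamond v$, let $F$ be a precedent approximant of $u$, and let $I$ be a succedent approximant of $v$. The upward closure of $F$ in $L$ approximates $\Diamond u$. The downward closure of $I$ in $L$ approximates $\Diamond v$, because every precedent approximant of $v$ meets $I$. So these two closures meet, and therefore $F$ meets $I$. Hence $u\subseteq v$.
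\end{proof}

\end{document}
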